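\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\epsilon}

\title{Variational Regularization of the Spectrum and\\ a Short Proof of Davies' Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Banks, Kulkarni, Mukherjee and Srivastava used random matrix theory to show that every $A\in\C^{n\times n}$ lies within $\delta\|A\|$ of a matrix with eigenvector condition number at most $4n^{3/2}(1+1/\delta)$, which settled a conjecture of Davies. We give a one-page proof, without the factor $4$, that uses neither probability nor pseudospectra. We maximize the sum of the squared moduli of the eigenvalues minus a quadratic penalty, and read off the bound from the second derivative test.

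Two further short lemmas improve the bound to $2\sqrt n\,(1+1/\delta)$, and make every eigenvalue condition number at most $2(1+1/\delta)$ regardless of the dimension.
\end{abstract}

\section{Introduction}
Diagonalizing a matrix $A\in\C^{n\times n}$ means writing $A=VDV^{-1}$ with $D$ diagonal. The distortion caused by this change of basis is measured by the \emph{eigenvector condition number}
\[
\kappa_V(A)\triangleq\inf_{V:\,A=VDV^{-1}}\|V\|\|V^{-1}\|,
\]
where $\|\cdot\|$ is the operator norm. It equals $1$ for a normal matrix and is infinite when there is no basis of eigenvectors. Davies \cite{davies} asked:
\begin{quote}
\emph{How small can $\kappa_V$ be made by a perturbation of prescribed size?}
\end{quote}
Banks, Kulkarni, Mukherjee and Srivastava \cite[Theorem 1.1]{bkms} answered with the following theorem, in which they had an additional factor of $4$. Our main purpose is to give it a simple proof.

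\begin{theorem}\label{thm:main}
For every $A\in\C^{n\times n}$ and $\delta\in(0,1)$, some $E\in\C^{n\times n}$ with $\|E\|\le\delta\|A\|$ satisfies
\[
\kappa_V(A+E)\le n^{3/2}\left(1+\frac1\delta\right).
\]
\end{theorem}

The whole proof is in Section \ref{sec:proof}, and it uses only the textbook facts recalled in Section \ref{sec:tools}. No exponent of $1/\delta$ smaller than $1$ is valid in all dimensions \cite[Proposition 4.1]{bkms}. The exponent of $n$, however, can be lowered to $1/2$, as we show in Theorem \ref{thm:better}.

\subsection{Davies' Conjecture}
Computing a function of $A$ by diagonalizing $A+E$ at precision $\eps$ produces two errors, of sizes roughly $\kappa_V(A+E)\eps$ and $\|E\|$. Davies conjectured that their sum can always be made $O_n(\sqrt\eps)$. This is the following consequence of Theorem \ref{thm:main}, first obtained in \cite{bkms}.

\begin{corollary}\label{cor:davies}
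There are constants $c_n$ such that, whenever $A\in\C^{n\times n}$, $\|A\|\le1$ and $\eps\in(0,1)$,
\[
\inf_{E\in\C^{n\times n}}\bigl(\kappa_V(A+E)\eps+\|E\|\bigr)\le c_n\sqrt\eps .
\]
\end{corollary}
\begin{proof}
Theorem \ref{thm:main} with $\delta=\sqrt\eps$ bounds the left side by $n^{3/2}(\eps+\sqrt\eps)+\sqrt\eps\le 3n^{3/2}\sqrt\eps$.
\end{proof}

\subsection{Variational Regularization}
We deduce Theorem \ref{thm:main} from a bound on the sensitivity of individual eigenvalues.

\begin{definition}
Suppose that $M=VDV^{-1}$ has distinct eigenvalues $\lambda_1,\dots,\lambda_n$. Write $v_i$ for the columns of $V$ and $w_i^*$ for the rows of $V^{-1}$. The \emph{condition number of $\lambda_i$} is $\kappa(\lambda_i)\triangleq\|v_i\|\|w_i\|$. It does not depend on how the columns of $V$ are scaled.
\end{definition}

Given $A\in\C^{n\times n}$ and $K>0$, consider the function
\begin{equation}\label{eq:f}
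f(M)\triangleq\sum_{i=1}^n|\lambda_i(M)|^2-K^2\|M-A\|_F^2 ,\qquad M\in\C^{n\times n},
\end{equation}
where $\|\cdot\|_F$ is the Frobenius norm. Any ball on which $f$ peaks away from the boundary contains a matrix with well-conditioned eigenvalues.

\begin{theorem}\label{thm:var}
Let $\B$ be a closed ball of positive radius about $A$, in any norm on $\C^{n\times n}$, and suppose that $\max_{\B}f>\max_{\partial\B}f$. Then some $M\in\B$ has distinct eigenvalues and satisfies
\begin{equation}\label{eq:bessel}
\sum_{i=1}^n|w_i^*Xv_i|^2\le K^2\|X\|_F^2\qquad\text{for all }X\in\C^{n\times n}.
\end{equation}
In particular, $\kappa(\lambda_i)\le K$ for every eigenvalue $\lambda_i$ of $M$.
\end{theorem}

Theorem \ref{thm:main} comes from taking $\B$ to be a Frobenius ball. An operator norm ball needs a little more work and gives a stronger result, which to our knowledge is new.

\begin{theorem}\label{thm:better}
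For every nonzero $A\in\C^{n\times n}$ and $\delta\in(0,1)$, there is an $E$ with $\|E\|\le\delta\|A\|$ such that $A+E$ has distinct eigenvalues $\lambda_1,\dots,\lambda_n$ and
\[
\max_i\kappa(\lambda_i)\le2\left(1+\frac1\delta\right),\qquad
\kappa_V(A+E)\le2\sqrt n\left(1+\frac1\delta\right).
\]
Consequently, Corollary \ref{cor:davies} holds with $c_n=5n^{1/4}$.
\end{theorem}

\subsection{Related Work}
\emph{Random Matrix Theory.} The proof in \cite{bkms} takes $E$ to be a complex Gaussian matrix. It bounds the lower tail of the least singular value of $zI-A-E$, using Edelman's formula \cite{edelman} and a coupling of stochastic differential equations due to \'Sniady \cite{sniady}. It then integrates over $z$ to bound the expected area of the $\eps$-pseudospectrum, and recovers $\sum_i\kappa(\lambda_i)^2$ from the limit of that area divided by $\eps^2$. A tail bound for $\|E\|$ and a union bound finish the argument.

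The stochastic calculus can be replaced by a geometric small ball estimate. This costs a constant factor in \cite[Remark 3.4]{bkms}, and a power of $n$ in the version of Jain, Sah and Sawhney \cite[Section 3]{jss}, which allows non-Gaussian entries. These variants are the simplest earlier proofs we know, and they keep all the other steps. Further results on random perturbations appear in \cite{bgks,ej}.

Our argument differs from these in three ways:
\begin{enumerate}
\item It needs no singular value estimate, no norm estimate for random matrices, and no analysis of the resolvent. The proof of Theorem \ref{thm:main} contains no integral.
\item It bounds each $\kappa(\lambda_i)$ separately, rather than a sum in expectation.
\item It proves existence only. We do not reprove the statements about Gaussian perturbations in \cite{bkms}, such as their Theorem 1.5.
\end{enumerate}

\emph{Numerical Analysis.} The closest deterministic work is that of Colbrook \cite{colbrook}. For $\|A\|\le 1$, his algorithm finds a perturbation of norm less than $\delta$ after which the ratio of $\kappa_V$ to the least eigenvalue gap is $O((n/\delta)^{20/3})$. It repeatedly increases the logarithm of the modulus of the discriminant minus a squared Frobenius penalty. Progress is measured by applying Jensen's formula along rank-one lines and counting eigenvalue collisions with the Koebe quarter theorem. That bound does not give the rate $1/\delta$ of Theorem \ref{thm:main}.

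The discriminant and the Frobenius penalty also appear in our proof, and averaging along a rank-one line appears in Lemma \ref{lem:boundary}. The difference is that our estimate comes from $\sum_i|\lambda_i|^2$. The discriminant serves only to keep the eigenvalues distinct, and we never estimate it.

\emph{Subharmonicity.} The use of subharmonic functions of the spectrum goes back to Vesentini \cite{vesentini}; see \cite{aupetit}. Adding a small logarithmic term to keep a maximum off an exceptional set is a standard device of potential theory. The Laplacian we compute is a counterpart of the known fact that eigenvector overlaps are the quadratic variation rates of the eigenvalues of a matrix Brownian motion \cite[Appendix A]{bd}.

\subsection{Techniques and Organization}
Along a complex line $M+tX$, simple eigenvalues are holomorphic in $t$. The Laplacian of $\sum_i|\lambda_i|^2$ is therefore $4\sum_i|\lambda_i'|^2$, which is large when some eigenvalue is sensitive. At a local maximum of $f$ it cannot exceed the Laplacian of the penalty, and this is exactly \eqref{eq:bessel}. The one obstacle is that the maximizer might have a repeated eigenvalue. We prevent this by adding a small multiple of $\sum_{i<j}\log|\lambda_i-\lambda_j|$, which is $-\infty$ at such matrices and contributes nothing to the Laplacian elsewhere.

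Section \ref{sec:tools} recalls the facts we need, and Section \ref{sec:proof} proves Theorems \ref{thm:main} and \ref{thm:var}. Section \ref{sec:better}, which is not needed for the main theorem, proves Theorem \ref{thm:better}. Section \ref{sec:conc} lists some remaining questions.

\subsubsection*{Notation}
The eigenvalues $\lambda_1(M),\dots,\lambda_n(M)$ are listed with algebraic multiplicity, in any order. We write $\Delta=4\partial_t\partial_{\bar t}$ for the Laplacian in a complex variable $t$, and $\preceq$ for the positive semidefinite order.

\section{Tools from Linear Algebra and Calculus}\label{sec:tools}

\subsection{Triangular Form}
Every matrix is unitarily similar to a triangular one, whose diagonal entries are its eigenvalues. This gives Schur's inequality
\begin{equation}\label{eq:schur}
\sum_{i=1}^n|\lambda_i(M)|^2\le\|M\|_F^2 .
\end{equation}
Perturbing those diagonal entries shows that matrices with distinct eigenvalues are dense. We also use that a continuous symmetric function of the eigenvalues is a continuous function of the matrix.

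\subsection{Derivatives}
If $M$ has distinct eigenvalues and $X$ is any matrix, then the eigenvalues $\lambda_i(t)$ of $M+tX$ are holomorphic near $t=0$, with
\begin{equation}\label{eq:deriv}
\lambda_i'(0)=w_i^*Xv_i .
\end{equation}
Indeed, expanding in the eigenbasis of $M$ gives $\det(zI-M-tX)=\prod_j(z-\lambda_j-t\,w_j^*Xv_j)+O(t^2)$, and the implicit function theorem applies at $(z,t)=(\lambda_i,0)$.

Finally, a holomorphic function $h$ satisfies
\begin{equation}\label{eq:lap}
\Delta|h|^2=4|h'|^2,\qquad\text{and}\qquad \Delta\log|h|=0\ \text{ wherever }h\ne0 .
\end{equation}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:var}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main} given Theorem \ref{thm:var}]
If $n=1$ or $A=0$, take $E=0$. Otherwise put
\[
r=\delta\|A\|,\qquad K=\sqrt n\,(1+1/\delta),\qquad \B=\{M:\|M-A\|_F\le r\}.
\]
Then $Kr=\sqrt n\,\|A\|+\sqrt n\,r>\|A\|_F+r$. So by \eqref{eq:schur}, every $M\in\partial\B$ has
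\[
f(M)\le(\|A\|_F+r)^2-K^2r^2<0\le f(A).
\]
Theorem \ref{thm:var} now supplies a matrix $A+E$ with $\|E\|\le\|E\|_F\le\delta\|A\|$ whose eigenvalues are distinct and have condition number at most $K$. Scale its eigenvectors so that $\|v_i\|=1$. Then $\|w_i\|\le K$, and
\[
\kappa_V(A+E)\le\|V\|_F\|V^{-1}\|_F\le\sqrt n\cdot\sqrt n\,K=n^{3/2}(1+1/\delta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:var}]
Let $m=\max_{\partial\B}f$ and $g(M)=\prod_{i<j}|\lambda_i(M)-\lambda_j(M)|$. The set $\{M\in\B:f(M)>m\}$ is nonempty and misses $\partial\B$, so it is open and contains a matrix $M_0$ with $g(M_0)>0$. Fix $N>0$ so large that
\[
g(M_0)\,e^{Nf(M_0)}>e^{Nm}\max_{\B}g ,
\]
and let $M$ maximize the continuous function $g\,e^{Nf}$ on $\B$. By the choice of $N$, the matrix $M$ lies in the interior of $\B$ and has $g(M)>0$. In particular its eigenvalues are distinct.

Given $X$, let $\lambda_i(t)$ be the eigenvalues of $M+tX$. The logarithm of $g\,e^{Nf}$ at $M+tX$ is
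\[
\varphi(t)=\sum_{i<j}\log|\lambda_i(t)-\lambda_j(t)|+N\sum_i|\lambda_i(t)|^2-NK^2\|M-A+tX\|_F^2 .
\]
This function is smooth near $t=0$ and has a local maximum there. Hence, by \eqref{eq:deriv} and \eqref{eq:lap},
\[
0\ge\Delta\varphi(0)=4N\Bigl(\sum_i|w_i^*Xv_i|^2-K^2\|X\|_F^2\Bigr),
\]
which is \eqref{eq:bessel}. Taking $X=w_iv_i^*$ and keeping only the $i$th term gives $\kappa(\lambda_i)^4\le K^2\kappa(\lambda_i)^2$, so $\kappa(\lambda_i)\le K$.
\end{proof}

\section{Improving the Bounds}\label{sec:better}
The deduction of Theorem \ref{thm:main} gives away a factor of $\sqrt n$ twice: once by using a Frobenius ball, and once by scaling the eigenvectors to unit length. We recover these two factors in turn.

\begin{lemma}\label{lem:boundary}
Let $r>0$, $R=\|A\|+r$, $K=2R/r$ and $\B=\{M:\|M-A\|\le r\}$. Then the function \eqref{eq:f} satisfies $\max_{\B}f>\max_{\partial\B}f$.
\end{lemma}

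\begin{proof}
We use the following case of Jensen's formula, valid for $a,b\in\C$:
\begin{equation}\label{eq:jensen}
\frac1{2\pi}\int_0^{2\pi}\log|a+be^{i\theta}|\,d\theta=\log\max(|a|,|b|).
\end{equation}
Write $dz$ for area measure and put $c=2R^2\log R-R^2$. For $|\lambda|\le R$, polar coordinates and \eqref{eq:jensen} give
\[
\frac2\pi\int_{|z|<R}\log|z-\lambda|\,dz=4\int_0^R\rho\log\max(\rho,|\lambda|)\,d\rho=|\lambda|^2+c .
\]
All eigenvalues of matrices in $\B$ have modulus at most $R$, so
\begin{equation}\label{eq:potential}
\sum_i|\lambda_i(M)|^2=\frac2\pi\int_{|z|<R}\log|\det(zI-M)|\,dz-nc\qquad\text{for }M\in\B .
\end{equation}

Let $M$ maximize $f$ on $\partial\B$. The singular value decomposition gives $M-A=rxy^*+F$, where $x,y$ are unit vectors, $Fy=0$, $x^*F=0$ and $\|F\|\le r$. Put $M_t=A+txy^*+F$, so that $M_r=M$. For complex $t$ with $|t|\le r$ we have
\begin{equation}\label{eq:Mt}
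M_t\in\B\qquad\text{and}\qquad\|M_t-A\|_F^2=|t|^2+\|F\|_F^2 .
\end{equation}
Since $xy^*$ has rank one, $\det(zI-M_t)=p(z)+tq(z)$ for some polynomials $p$ and $q$. Let $\operatorname{avg}$ denote the average over the circle $|t|=r/2$. By \eqref{eq:jensen} and the inequality $|p+rq|\le3\max(|p|,r|q|/2)$,
\[
\operatorname{avg}\log|\det(zI-M_t)|=\log\max\bigl(|p(z)|,\tfrac r2|q(z)|\bigr)\ge\log|\det(zI-M)|-\log3 .
\]
Integrate this over $|z|<R$. Fubini's theorem applies because the integrand is bounded above. Using \eqref{eq:potential} and \eqref{eq:Mt}, we obtain
\[
\operatorname{avg}f(M_t)\ge f(M)-2R^2\log3+\tfrac34K^2r^2=f(M)+(3-2\log3)R^2>f(M).
\]
Thus some $M_t\in\B$ has $f(M_t)>\max_{\partial\B}f$.
\end{proof}

The second lemma scales the eigenvectors so as to maximize a determinant, in the manner of John \cite{john} and Lewis \cite{lewis}.

\begin{lemma}\label{lem:scale}
If $M$ has distinct eigenvalues and satisfies \eqref{eq:bessel}, then $\kappa_V(M)\le\sqrt n\,K$.
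\end{lemma}

\begin{proof}
The set
\[
\mathcal C=\Bigl\{d\in[0,\infty)^n:\sum_id_iv_iv_i^*\preceq I\Bigr\}
\]
is compact and convex, and it contains points with all coordinates positive. Let $d^\circ$ maximize $\prod_id_i$ on $\mathcal C$. Replacing $v_i$ by $\sqrt{d_i^\circ}\,v_i$ and $w_i$ by $w_i/\sqrt{d_i^\circ}$ does not affect \eqref{eq:bessel}, so we may assume that $d^\circ=(1,\dots,1)$. Then $VV^*\preceq I$, that is, $\|V\|\le1$. Moreover, for $d\in\mathcal C$ and $s\in[0,1]$, convexity gives $\prod_i(1+s(d_i-1))\le1$. Differentiating at $s=0$ yields
\begin{equation}\label{eq:trace}
\sum_id_i\le n\qquad\text{for all }d\in\mathcal C .
\end{equation}

For unit vectors $x$ and $y$, taking $X=xy^*$ in \eqref{eq:bessel} gives $\sum_i|w_i^*x|^2|y^*v_i|^2\le K^2$. As $y$ is arbitrary, the numbers $d_i=|w_i^*x|^2/K^2$ form a point of $\mathcal C$. By \eqref{eq:trace},
\[
\|V^{-1}x\|^2=\sum_i|w_i^*x|^2\le nK^2 .
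\]
Hence $\|V\|\|V^{-1}\|\le\sqrt n\,K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:better}]
Take $r=\delta\|A\|$ in Lemma \ref{lem:boundary}, so that $K=2(1+1/\delta)$. Theorem \ref{thm:var} gives a matrix $A+E\in\B$ with distinct eigenvalues and $\max_i\kappa(\lambda_i)\le K$, and Lemma \ref{lem:scale} gives $\kappa_V(A+E)\le\sqrt n\,K$.

For the last assertion, let $\|A\|\le1$ and put $\delta=n^{1/4}\sqrt\eps$. If $\delta\ge1$ or $A=0$, the choice $E=-A$ gives $\kappa_V(A+E)\eps+\|E\|=\eps+\|A\|\le2\delta$. Otherwise the perturbation just found gives
\[
\kappa_V(A+E)\eps+\|E\|\le2\delta^2(1+1/\delta)+\delta\le5\delta .\qedhere
\]
\end{proof}

\section{Conclusion and Discussion}\label{sec:conc}
The proof of Theorem \ref{thm:main} rests on two properties of $\sum_i|\lambda_i|^2$. It is bounded by Schur's inequality, and its Laplacian measures the sensitivity of the eigenvalues. A bounded function cannot have a large Laplacian throughout a ball, so the eigenvalues cannot be sensitive throughout a ball.

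Davidson, Herrero and Salinas \cite{dhs} asked whether $\kappa_V(A+E)$ can be bounded in terms of $\delta$ alone; see \cite[Section 5]{bkms}. Theorem \ref{thm:better} gives such a bound for the eigenvalue condition numbers. The remaining factor $\sqrt n$ in the bound on $\kappa_V$ comes entirely from Lemma \ref{lem:scale}, and we do not know whether another choice of perturbation avoids it.

Our perturbation is obtained by compactness. It would be interesting to compute one of the same quality efficiently, perhaps by an ascent method like that of \cite{colbrook}. The argument also needs complex lines in an essential way. For real $A$ and real $E$, a bound of order $1/\delta$ up to a logarithmic factor is proved in \cite{jss}, and one may ask whether a variational argument can remove that factor.

\end{document}
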